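# Sharp conditions for Riemann–Stieltjes integrals of discontinuously evaluated processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\int_0^1 f(X_t)\,dY_t$, where $f$ may be discontinuous and $Y$ is an arbitrary $\beta$-Hölder process. Under weaker hypotheses than those of Chen, Leskelä and Viitasaari, we prove almost sure convergence of the Riemann sums, uniformly over all partitions and integrators. We find the optimal range of $\beta$ and the optimal rate exponent. For fractional Brownian motion and similar Gaussian processes we obtain necessary and sufficient conditions on $f$. In particular, for locally bounded $f$ the sums converge in probability for every $Y$ if and only if $f\in W^{(1-\beta)/H,\,1}_{\rm loc}$.

## 1. Background and results

Throughout, $0<\beta<1$ and $[y]_\beta$ is the Hölder seminorm on $C^\beta=C^\beta[0,1]$. A tagged partition $\pi$ has intervals $I_i=[t_{i-1},t_i]$, tags $\xi_i\in I_i$ and mesh $|\pi|$. Put
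$$S(g,y,\pi)=\sum_i g(\xi_i)\,(y(t_i)-y(t_{i-1})).$$
For a continuous real process $X$ on $[0,1]$, consider the conditions
$$\|X_t-X_u\|_{L^r}\le K|t-u|^H,\qquad\text{where }0<H\le1,\ r>1/H,\tag{M}$$
$$\int_0^1P(|X_t-x|\le\rho)\,dt\le K\rho^\kappa\quad(x\in\mathbb R,\ \rho>0),\qquad\text{where }0<\kappa\le 1.\tag{O}$$

### Previous results

The main theorem of Chen, Leskelä and Viitasaari [CLV, Theorem 3.5] assumes (M), and that $X_t$ has densities $p_t$ with $\int_0^1\sup_xp_t(x)\,dt<\infty$. The latter implies (O) with $\kappa=1$. It also assumes that $f$ has locally finite variation and that $f(X_{0+})$ exists. Finally, the densities must be uniformly bounded, except possibly near $0$, in which case $f$ must be Lipschitz there.

For $\beta>1-H+1/r$, the conclusion is that the sums converge in probability to Zähle's integral along deterministic partitions. Almost sure convergence requires a summability condition on the meshes. Their rates have any exponent below $\frac{rH}{1+r}+\beta-1$.

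The main related results are the following.

* Yaskov [Y1] gave a sewing-type criterion for convergence in $L^p$ or in probability. In [Y2] he extended [CLV] by a direct Riemann–Stieltjes construction; for that paper I rely on the account in [HTV1]. I regard pathwise existence for $f$ of finite variation and sufficiently variable $\alpha$-Hölder $X$, with $\alpha+\beta>1$, as known.
* Hinz, Tölle and Viitasaari constructed Zähle integrals for multidimensional $BV$ functions of Hölder paths [HTV1] and of Sobolev paths [HTV2]. The Riemann sum theorem in [HTV1] concerns the case where $f\circ X$ has a Hölder version.
* For Gaussian $Y=X$, $H>1/2$, and $f$ of finite variation, the exact $L^1$ rate $n^{1-2H}$ of uniform left-point sums is in [AISSV]. See also [GV].
* For $Y=X$ a fractional Brownian motion with $H>1/2$, stochastic sewing handles much rougher $f$ [MP]. It uses the special structure of that integrator.

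These existence results give sufficient conditions. Our main aim is to obtain conditions with matching converses.

### New results

Call $g$ **$\beta$-integrable** if the classical integral $\int g\,dy=\lim_{|\pi|\to0}S(g,y,\pi)$ exists for every $y\in C^\beta$. Define
$$\Delta(g,\delta)=\sup\big\{|S(g,y,\pi)-S(g,y,\pi')|:\ [y]_\beta\le1,\ |\pi|,|\pi'|\le\delta\big\}.$$
If $\Delta(g,\delta)\to0$ as $\delta\to0$, then $g$ is $\beta$-integrable and
$$\Big|S(g,y,\pi)-\int g\,dy\Big|\le[y]_\beta\,\Delta(g,|\pi|).$$
In that case $\Delta$ is the worst-case discretisation error, up to a factor $2$. Bounds on $\Delta(f\circ X,\delta)$ cover partitions, tags and integrators that depend on $X$ in any way. Expectations and probabilities involving $\Delta$ are outer ones.

**Theorem A.** *Assume (M) and (O). Let $f$ have locally finite $p$-variation, where $p\ge1$, and let*
$$\gamma=\frac{\kappa H}{\max(p,\,1+\kappa/r)},\qquad \beta>1-\gamma .$$
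*Then almost surely $f\circ X$ is $\beta$-integrable, and $\Delta(f\circ X,\delta)=O(\delta^a)$ for every $a<\gamma+\beta-1$. If $f$ has finite $p$-variation on $\mathbb R$, then*
$$E\,\Delta(f\circ X,\delta)\le C\delta^{\gamma+\beta-1}\qquad(\delta\le 1/2),$$
*with an extra factor $\log(1/\delta)$ when $p=1+\kappa/r$. If $f(X_{0+})$ exists almost surely, the integral equals Zähle's integral.*

**Theorem B (optimality).** *Let $\kappa=1$, $0<H<1$, $r>1/H$ and $p\ge1$. There are a continuous process $X$ satisfying (M), with uniformly bounded densities, and a function $f$ of finite $p$-variation, with the following properties.*

1. *If $\beta\le1-\gamma$, then for every deterministic sequence with $|\pi_n|\to0$ there is a $\beta$-Hölder process $Y$ such that $S(f\circ X,Y,\pi_n)$ is not bounded in probability.*
2. *If $\beta>1-\gamma$, there is $c>0$ such that $P(\Delta(f\circ X,\delta)\ge c\delta^{\gamma+\beta-1})\ge c$ for all small $\delta$.*

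Thus, in the setting of [CLV] with $H<1$, the exact condition is $\beta>1-\frac{rH}{1+r}$. For $H=3/4$ and $r=2$, it replaces $\beta>3/4$ by $\beta>1/2$. The uniform density bound, the Lipschitz condition and the summability of meshes are not needed. Finite variation can be relaxed to finite $(1+1/r)$-variation without changing the threshold.

The exponent $rH/(1+r)$ already occurs in Avikainen's inequality [A]. For $p=1$, weaker forms of the integral in this range can be derived from [A] with [Y1], or from [HTV2]. Theorems A and B add uniform pathwise convergence, the endpoint rate, general $p$, and optimality.

Now let $X$ be a continuous centred Gaussian process such that, for some $H\in(0,1)$,
$$E(X_t-X_u)^2\le C(t-u)^{2H},\qquad \operatorname{Var}(X_t\mid X_u)\ge c(t-u)^{2H}\qquad(0\le u<t\le1).\tag{G}$$
Fractional Brownian motion satisfies (G), by its moving average representation. In the next two theorems, $f$ is any locally bounded Borel function and
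$$s=(1-\beta)/H.$$

**Theorem C (convergence in probability).** *Under (G), the following are equivalent.*

* (a) *$f\in W^{s,1}_{\rm loc}$, that is, $\iint_{[-m,m]^2}|f(x)-f(y)|\,|x-y|^{-1-s}\,dx\,dy<\infty$ for all $m$.*
* (b) *For every $\beta$-Hölder process $Y$, the sums $S(f\circ X,Y,\pi_n)$ converge in probability, to the same limit, along all deterministic sequences with $|\pi_n|\to0$.*
* (c) *There is a deterministic sequence with $|\pi_n|\to0$ along which the sums are bounded in probability for every $\beta$-Hölder process $Y$.*

Pathwise convergence is governed by a different quantity, the averaged modulus of continuity [SP]:
$$\tau_m(\rho)=\int_{-m}^m\operatorname{osc}(f,[x-\rho,x+\rho])\,dx,\qquad \operatorname{osc}(f,I)=\sup_If-\inf_If.$$

**Theorem D (pathwise convergence).** *Assume (G).*

1. *If $\int_0^1\tau_m(\rho)\rho^{-1-s}\,d\rho<\infty$ for all $m$, then $f\circ X$ is a.s. $\beta$-integrable. Conversely, a.s. $\beta$-integrability implies $\tau_m(\rho)=O(\rho^s)$ for all $m$.*
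2. *Suppose $f$ takes finitely many values and has discontinuity set $D_f$. Then $f\circ X$ is a.s. $\beta$-integrable if and only if $\operatorname{dist}(\cdot,D_f)^{-s}$ is locally integrable.*
3. *For $a>0$, $\Delta(f\circ X,\delta)=O_P(\delta^a)$ if and only if $\tau_m(\rho)=O(\rho^{s+a/H})$ for all $m$.*
4. *Let $\beta>1-H$. Then $\Delta(f\circ X,\delta)=O_P(\delta^{H+\beta-1})$ if and only if $f$ has locally finite variation. The rate $o_P(\delta^{H+\beta-1})$ holds only for constant $f$.*

Part 1 determines the critical $\beta$ for every $f$. Part 2 also settles the critical case for finitely valued $f$. I do not settle pathwise integrability at the critical $\beta$ for general $f$.

The two modes of convergence differ. Enumerate the rationals as $(q_n)$ and let $f$ be the indicator of $\bigcup_n(q_n-2^{-n},q_n+2^{-n})$. For $s<1$, its $W^{s,1}$ seminorm is at most $C\sum_n2^{-n(1-s)}$. So the sums converge in probability whenever $\beta>1-H$. But $D_f$ has positive measure, so a.s. $\beta$-integrability fails for every $\beta$.

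Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Three lemmas on Riemann sums

Let $g:[0,1]\to\mathbb R$ be bounded and Borel, extended by zero to $\mathbb R$. Put $g_\pi=\sum_ig(\xi_i)1_{(t_{i-1},t_i]}$ and $I_{t,h}=[t-h,t+h]\cap[0,1]$. Define
$$\|g\|_*=\iint_{\mathbb R^2}\frac{|g(t)-g(u)|}{|t-u|^{2-\beta}}\,dt\,du,\qquad T(g,h)=\int_0^1\operatorname{osc}(g,I_{t,h})\,dt.$$
Let $G(g,\delta)$ be the same double integral restricted to $t,u\in[0,1]$ with $|t-u|\le\delta$, and let $G(g)=G(g,1)$.

The duality between $W^{1-\beta,1}$ and $C^\beta$ behind Lemmas 1 and 3 goes back to Matsaev and Solomyak [MS].

**Lemma 1.** *We have*
$$|S(g,y,\pi)-S(g,y,\pi')|\le[y]_\beta\|g_\pi-g_{\pi'}\|_*,\tag{1}$$
$$\|g-g_\pi\|_*\le G(g,|\pi|)+C\sum_i\int_{I_i}|g(t)-g(\xi_i)|\operatorname{dist}(t,\partial I_i)^{\beta-1}dt,\tag{2}$$
$$\Delta(g,\delta)\le2\sup_{|\pi|\le\delta}\|g-g_\pi\|_*\le C\int_0^{2\delta}T(g,h)h^{\beta-2}\,dh.\tag{3}$$

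*Proof.* Let $\phi=g_\pi-g_{\pi'}$, and extend $y$ continuously by constants. Consider the Russo–Vallois regularisation [RV]
$$A(\varepsilon)=\varepsilon^{-1}\int\phi(t)(y(t+\varepsilon)-y(t))\,dt.$$
Since $\phi$ is a step function, $A(0+)=S(g,y,\pi)-S(g,y,\pi')$. Also $A(\infty)=0$. A change of variables gives
$$A(\varepsilon)-A(2\varepsilon)=\frac1{2\varepsilon}\int(\phi(t)-\phi(t-\varepsilon))(y(t+\varepsilon)-y(t))\,dt.$$
The right side has absolute value at most $\frac12[y]_\beta\,\varepsilon^{\beta-1}\|\phi-\phi(\cdot-\varepsilon)\|_{L^1}$. Sum over $\varepsilon=2^kv$, $k\in\mathbb Z$, and integrate against $dv/v$ on $[1,2]$. This yields $|A(0+)|\log2\le\frac14[y]_\beta\|\phi\|_*$, which proves (1).

For (2), apply the triangle inequality to $g-g_\pi=\sum_i(g-g(\xi_i))1_{I_i}$, which holds a.e. Then use
$$\int_{\mathbb R\setminus I}|t-u|^{\beta-2}du\le C\operatorname{dist}(t,\partial I)^{\beta-1}\qquad(t\in I).$$

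The first inequality in (3) follows from (1). For the second, note that $G(g,\delta)\le2\int_0^\delta T(g,h)h^{\beta-2}dh$, and that the $i$th summand in (2) is at most
$$C\operatorname{osc}(g,I_i)|I_i|^\beta\le C\int_{I_i}\int_{|I_i|}^{2|I_i|}\operatorname{osc}(g,I_{t,h})h^{\beta-2}\,dh\,dt.\qquad\square$$

**Lemma 2.**

* (a) *If $I_1,\dots,I_n\subset[0,1]$ are non-overlapping closed intervals of length at most $\delta$, then $\sum_i\operatorname{osc}(g,I_i)|I_i|^\beta\le2\Delta(g,\delta)$.*
* (b) *If $g$ is $\beta$-integrable, then $\Delta(g,\delta)<\infty$ for some $\delta>0$.*
* (c) *If $g$ is $\beta$-integrable and takes finitely many values, then $\int_0^1T(g,h)h^{\beta-2}dh<\infty$.*

*Proof.* (a) Let $y(t)$ be the $\beta$th power of the distance from $t$ to $\mathbb R\setminus\bigcup_i\operatorname{int}I_i$. Then $[y]_\beta\le1$. Take a partition of mesh at most $\delta$ that has both halves of each $I_i$ among its intervals. The increments of $y$ are $\pm(|I_i|/2)^\beta$ on these halves and zero elsewhere.

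Optimise over two choices of tags. The supremum of the difference of the two sums is the sum over all halves of $(|I_i|/2)^\beta$ times the oscillation of $g$ on that half. The oscillations on the two closed halves of $I_i$ add up to at least $\operatorname{osc}(g,I_i)$.

(b) Otherwise there are $\pi_n,\pi_n'$, with meshes tending to zero, for which the functionals $S(g,\cdot,\pi_n)-S(g,\cdot,\pi_n')$ have unbounded norms on the Banach space $\{y\in C^\beta:y(0)=0\}$. These functionals converge pointwise to zero. This contradicts the uniform boundedness principle.

(c) Assume $g$ is not constant. Let $Z$ be its discontinuity set, and let $d>0$ be the least distance between two of its values. Fix $\delta$ as in (b), and let $F=\{z_1<\dots<z_n\}\subset Z$.

The intervals $[z_i,z_{i+1}]$ of length less than $\delta$, with $i$ of a given parity, are disjoint. Enlarge them slightly to disjoint closed neighbourhoods in $[0,1]$. On each of these, $g$ has oscillation at least $d$. By (a), the $\beta$th powers of their lengths sum to at most $2\Delta(g,\delta)/d$.

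After treating both parities, at most $2+1/\delta$ components of $[0,1]\setminus F$ remain. Hence $\int_0^1\operatorname{dist}(t,F)^{\beta-1}dt$ is bounded uniformly in $F$. Letting $F$ increase to a dense subset of $Z$ gives $\int_0^1\operatorname{dist}(t,Z)^{\beta-1}dt<\infty$. The claim follows, because $\operatorname{osc}(g,I_{t,h})=0$ for $h<\operatorname{dist}(t,Z)$. $\square$

**Lemma 3.** *Let $g$ be a measurable process with bounded paths. Let $\pi_n$ be deterministic, with $\|g-g_{\pi_n}\|_{L^1[0,1]}\to0$ in probability. If $(S(g,Y,\pi_n))_n$ is bounded in probability for every $\beta$-Hölder process $Y$, then $G(g)<\infty$ a.s.*

*Proof.* The $\beta$-Hölder processes with $Y_0=0$ form a complete metric vector space under the distance $E\min(1,[Y-Y']_\beta)$. The maps $Y\mapsto S(g,Y,\pi_n)$ into $L^0(P)$ are linear, continuous and pointwise bounded. By the Banach–Steinhaus theorem for F-spaces [R, Theorems 2.4 and 2.6], they are uniformly bounded on bounded sets. Thus, for each constant $C$, the family
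$$\{S(g,Y,\pi_n):n\ge1,\ [Y]_\beta\le C\text{ a.s.}\}$$
is bounded in probability.

Define
$$Y^\varepsilon_t=\int_0^t\int_0^1\operatorname{sgn}(g(v)-g(u))\,|v-u|^{\beta-2}\,1_{\{|v-u|>\varepsilon\}}\,du\,dv.$$
The integrand is antisymmetric, so for $a<b$,
$$|Y^\varepsilon_b-Y^\varepsilon_a|\le\int_a^b\int_{\mathbb R\setminus[a,b]}|v-u|^{\beta-2}du\,dv=\frac{2(b-a)^\beta}{\beta(1-\beta)}.$$
The derivative $\dot Y^\varepsilon$ is bounded by $\varepsilon^{\beta-2}$. Hence, in probability as $n\to\infty$,
$$S(g,Y^\varepsilon,\pi_n)=\int_0^1 g_{\pi_n}\dot Y^\varepsilon\,dt\longrightarrow\int_0^1g\,\dot Y^\varepsilon\,dt=\frac12\iint_{[0,1]^2,\ |v-u|>\varepsilon}\frac{|g(v)-g(u)|}{|v-u|^{2-\beta}}\,du\,dv.$$
These limits are bounded in probability uniformly in $\varepsilon$. They increase to $G(g)/2$ as $\varepsilon\downarrow0$. $\square$

## 3. Proof of Theorem A

From now on $g=f\circ X$. Put $R(t,h)=\sup_{u\in I_{t,h}}|X_u-X_t|$. Dyadic chaining and (M) give
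$$\|R(t,h)\|_{L^r}\le C\sum_{k\ge0}2^{k/r}(2^{-k}h)^H\le Ch^H.\tag{4}$$

On the event $\{\sup|X|\le m\}$ we may replace $f$ by
$$f_m(x)=f(\max(-m,\min(x,m))).$$
So it suffices to treat $f$ whose $p$-variation on $\mathbb R$ is at most $1$.

Let $F(x)$ be the $p$th power of the $p$-variation of $f$ on $(-\infty,x]$. Let $\mu$ be the Stieltjes measure of $F(\cdot+)$. Then $\mu(\mathbb R)\le1$, and superadditivity of the variation gives
$$\operatorname{osc}(f,[x,y])^p\le F(y)-F(x)\le\mu([x,y]).\tag{5}$$

Fix $h\le1$. On $\Omega\times[0,1]$, with the probability measure $Q=P\otimes dt$, set
$$Z=\mu([X_t-R(t,h),X_t+R(t,h)])\le1.$$
By (4), (O), Fubini's theorem and Markov's inequality, for all $\lambda,\rho>0$,
$$Q(Z>\lambda)\le Q(R(t,h)>\rho)+\lambda^{-1}E_Q\,\mu([X_t-\rho,X_t+\rho])\le C(h^H/\rho)^r+K\rho^\kappa/\lambda.$$
Choose $\rho^{r+\kappa}=\lambda h^{Hr}$. With $q=1+\kappa/r$ and $\varepsilon=h^{\kappa H}$, this gives $Q(Z>\lambda)\le C(\varepsilon/\lambda)^{1/q}$. By (5),
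$$E\,T(g,h)\le E_QZ^{1/p}\le \varepsilon^{1/p}+C\varepsilon^{1/q}\int_\varepsilon^1\lambda^{1/p-1/q-1}\,d\lambda.$$
This is at most $Ch^\gamma$ if $p\ne q$, and at most $Ch^\gamma\log(2/h)$ if $p=q$. The bound on $E\Delta$ now follows from (3).

Let $W(\delta)$ denote the right side of (3). For $a<\gamma+\beta-1$ we have $E\sum_{n\ge1}2^{na}W(2^{-n})<\infty$. Since $W$ is monotone, $W(\delta)=O(\delta^a)$ a.s. This proves the almost sure statements.

It remains to identify the limit. Choose $\beta'\in(1-\gamma,\beta)$ and define $\|\cdot\|_*$ with $\beta'$ in place of $\beta$. By (3) and the above, a.s. $\|g-g_\pi\|_*\to0$ as $|\pi|\to0$. Up to a constant, this norm dominates the norm of $W_1^{1-\beta'}(0+)$ used in [CLV]; the weighted term of that norm comes from the region $u<0$.

By [CLV, Proposition 4.1 and Lemma 4.2], Zähle's integral therefore satisfies $|\int\phi\,dy|\le C\|\phi\|_*[y]_\beta$ whenever $\phi(0+)$ exists. Zähle's integral of $g_\pi$ is $S(g,y,\pi)$ [CLV, Section 4.6]. Taking $\phi=g-g_\pi$ shows that the two integrals agree. $\square$

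**Remark.** If $X$ has $\alpha$-Hölder paths and satisfies (O), no moment assumption is needed. Conditionally on $\{[X]_\alpha\le n\}$, condition (O) persists and (M) holds with $H=\alpha$ for every large $r$. Hence $f\circ X$ is a.s. $\beta$-integrable for $\beta>1-\kappa\alpha/p$.

## 4. Gaussian processes: sufficiency

In Sections 4 and 5 we assume (G). Then (4) holds for every $r$.

**Lemma 4.** *For $t,h\in(0,1]$ and Borel $\phi\ge0$,*
$$E\big[\phi(X_t)(1+h^{-H}R(t,h))^3\big]\le Ct^{-H}\int\phi.$$

*Proof.* Let $\sigma^2=\operatorname{Var}X_t\ge\operatorname{Var}(X_t\mid X_0)\ge ct^{2H}$, and let $Z=X_t/\sigma$. Gaussian regression gives $X_u-X_t=c_uZ+V_u$. Here the process $V$ is independent of $Z$, and $|c_u|\le Ch^H$ on $I_{t,h}$.

Put $V^*=\sup_{I_{t,h}}|V_u|$. Then $|V^*-R(t,h)|\le Ch^H|Z|$, so $\|V^*\|_{L^3}\le Ch^H$ by (4). By independence,
$$E\big[(1+h^{-H}R(t,h))^3\mid Z\big]\le C(1+|Z|)^3.$$
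Finally, $(1+|x|/\sigma)^3$ times the density of $X_t$ at $x$ is at most $C/\sigma$. $\square$

In particular, with $\rho=h^H$,
$$E[\phi(X_t);\,R(t,h)\ge|v|]\le Ct^{-H}(1+|v|/\rho)^{-3}\int\phi.\tag{6}$$

### Proof of (a)⇒(b) in Theorem C

For $f\in L^1(\mathbb R)$ let $\omega(\rho)=\sup_{|v|\le\rho}\|f(\cdot+v)-f\|_{L^1}$. We claim that
$$E|f(X_t)-f(X_u)|\le C\min(t,u)^{-H}\,\omega(|t-u|^H).\tag{7}$$

Put $h=|t-u|$, $\rho=h^H$ and $\tilde f(x)=\rho^{-1}\int_0^\rho f(x+v)\,dv$. Then $\|f-\tilde f\|_{L^1}\le\omega(\rho)$ and $\|\tilde f'\|_{L^1}\le\omega(\rho)/\rho$. Lemma 4 bounds the errors made in replacing $f$ by $\tilde f$ at times $t$ and $u$. By (6),
$$E|\tilde f(X_t)-\tilde f(X_u)|\le\int E\big[|\tilde f'(X_t+v)|;\,R(t,h)\ge|v|\big]dv\le Ct^{-H}\omega(\rho).$$
This proves (7).

Now assume (a). If $s\ge1$, then (a) forces $f$ to equal a constant a.e. [Br], and we subtract that constant. It suffices to show that the sums are Cauchy in probability, as $|\pi|\to0$, on each event $\{\sup|X|\le m\}$.

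After multiplying by a smooth cutoff, we may therefore assume that $f$ is bounded and compactly supported, with
$$\int_0^1\|f(\cdot+v)-f\|_{L^1}\,v^{-1-s}dv<\infty.$$
Split a shift $v\in[0,\rho]$ as $w+(v-w)$ and average over $w\in[0,\rho]$. This gives $\omega(\rho)\le3\rho^{-1}\int_0^\rho\|f(\cdot+w)-f\|_{L^1}dw$. Hence $\int_0^1\omega(\rho)\rho^{-1-s}d\rho<\infty$. Since $\omega$ is monotone, it follows that
$$e(\delta):=\sup_{0<\rho\le\delta^H}\rho^{-s}\omega(\rho)\to0\qquad(\delta\to0).$$

Take expectations in (2), with $|\pi|=\delta$. By (7),
$$E\,G(g,\delta)\le C\int_0^{\delta^H}\omega(\rho)\rho^{-1-s}d\rho\to0.$$
If $t_{i-1}\ge t_i/2$, the expectation of the $i$th summand in (2) is at most
$$Ct_i^{-H}\omega(|I_i|^H)|I_i|^\beta\le Ce(\delta)\int_{I_i}t^{-H}dt.$$
For the other indices we have $t_i<2\delta$, and each such $t_i$ is more than twice the previous one. Their total contribution is at most $C\sup|f|\sum t_i^\beta\le C\delta^\beta$.

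Thus $E\|g-g_\pi\|_*\to0$ as $|\pi|\to0$, and (1) gives (b). $\square$

### Sufficiency in parts 1 and 3 of Theorem D

Let $\rho=h^H\le1$ and $\phi(x)=\operatorname{osc}(f_m,[x-\rho,x+\rho])$, so that $\int\phi\le\tau_{m+1}(\rho)$. Covering the range of $X$ on $I_{t,h}$ by overlapping intervals gives
$$\operatorname{osc}(f_m\circ X,I_{t,h})\le\sum_{j\in\mathbb Z}\phi(X_t+j\rho)\,1_{\{R(t,h)\ge|j|\rho\}}.$$
By (6), $E\,T(f_m\circ X,h)\le C\tau_{m+1}(h^H)$. Therefore, for $\delta\le1/2$,
$$E\int_0^{2\delta}T(f_m\circ X,h)h^{\beta-2}dh\le C\int_0^{(2\delta)^H}\tau_{m+1}(\rho)\rho^{-1-s}d\rho.$$
Both sufficiency statements follow from (3), since $f\circ X=f_m\circ X$ on $\{\sup|X|\le m\}$. $\square$

## 5. Gaussian processes: necessity

Lower bounds on expectations alone would not suffice, since an almost surely finite variable can have infinite mean. We need a lower bound on how often $X$ passes between two nearby levels. It must hold with a probability that is uniform in the levels and in the scale.

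In this section $h\in\{2^{-k}:k\ge1\}$ and $J=[1/2,1]$. Sums over $I$ run over the closed dyadic intervals of length $h$ in $J$. We write $|X(I)|$ for the length of the range of $X$ on $I$, which is a.s. positive.

### Local time estimates

We use Berman's Fourier method [Be]. By (G),
$$E\int_{\mathbb R}\Big|\int_Je^{i\zeta X_t}dt\Big|^2d\zeta\le C\iint_{J^2}|t-u|^{-H}dt\,du<\infty.$$
So the occupation measure of $X$ on $J$ is a.s. absolutely continuous.

Let $\psi_n$ be the centred normal density with variance $1/n$. Put
$$L_n(x,I)=\int_I\psi_n(X_t-x)\,dt,\qquad L(x,I)=\liminf_nL_n(x,I).$$
Then $L(\cdot,I)$ is a jointly measurable occupation density, and it vanishes off $X(I)$. By Lebesgue's differentiation theorem and Fubini's theorem, there is a deterministic set $\Lambda\subset\mathbb R$ of full measure with the following property. For $x\in\Lambda$, a.s., the lower limit is a finite limit for every dyadic $I$. In particular, $L(x,J)=\sum_IL(x,I)$ a.s.

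For $u<t$ in $J$, regression of $X_t$ on $X_u$ gives, for some real $b$,
$$\operatorname{Var}(\lambda X_u+\zeta X_t)\ge c(\lambda+b\zeta)^2+c\zeta^2(t-u)^{2H}.$$
Consequently, for $0\le\eta\le1$,
$$\iint|\zeta|^\eta\,Ee^{i(\lambda X_u+\zeta X_t)}\,d\lambda\,d\zeta\le C(t-u)^{-H(1+\eta)}.\tag{8}$$
Fix $\eta\in(0,1]$ with $H(1+\eta)<1$, and note that
$$|e^{-i\lambda x}-e^{-i\lambda y}|\,|e^{-i\zeta x}-e^{-i\zeta y}|\le4|\zeta|^\eta|x-y|^\eta.$$
Fourier inversion of $\psi_n$, together with (8) for the exponents $0$ and $\eta$, gives
$$EL_n(x,I)^2\le Ch^{2-H},\qquad E(L_n(x,I)-L_n(y,I))^2\le Ch^{2-H}\Big(\frac{|x-y|}{h^H}\Big)^\eta.\tag{9}$$
By Fatou's lemma, (9) also holds for $L$ when $x,y\in\Lambda$.

**Lemma 5.** *Fix $m$. There are $c_0,\theta,c\in(0,1)$ with the following property. Let $x,y\in\Lambda\cap[-m-1,m+1]$ satisfy $|x-y|\le2c_0h^H$. Then, with probability at least $2\theta$,*
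$$\sum_IL(x,I)L(y,I)\ge ch^{1-H}\qquad\text{and}\qquad\sum_{I:\ x,y\in X(I)}\frac1{|X(I)|}\ge\frac ch.\tag{10}$$

*Proof.* By (9), the variables $L_n(x,J)$ are uniformly integrable. Thus $EL(x,J)=\int_Jp_t(x)\,dt$, where $p_t$ is the density of $X_t$. This is bounded below for $|x|\le m+1$, because $\operatorname{Var}X_t$ is bounded above and below on $J$. By (9) and the Paley–Zygmund inequality, there are $\ell,\theta>0$, independent of $x$, such that
$$P(L(x,J)\ge2\ell)\ge5\theta.$$

Next define
$$N=\sum_{I:\ x\in X(I)}(1+h^{-H}|X(I)|).$$
For any fixed $t\in I$, the contribution of $I$ to $N$ is at most
$$2(1+h^{-H}R(t,h))^3\,(1+h^{-H}|X_t-x|)^{-2}.$$
By Lemma 4 this has expectation at most $Ch^H$. Hence $EN\le Ch^{H-1}$.

Put $M_I=\min(L(x,I),L(y,I))$. At most $N$ of the variables $L(x,I)$ are nonzero. The Cauchy–Schwarz inequality and (9) therefore give
$$E\Big[L(x,J)-\sum_IM_I\Big]\le(EN)^{1/2}\Big(\sum_IE(L(x,I)-L(y,I))^2\Big)^{1/2}\le Cc_0^{\eta/2}.$$
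Choose $c_0$ so that the right side is at most $\ell\theta$. By (9) we also have $E\sum_IM_I^2\le Ch^{1-H}$.

Apply Markov's inequality three times, each time discarding an event of probability at most $\theta$. With probability at least $2\theta$ we obtain
$$\sum_IM_I\ge\ell,\qquad N\le Ch^{H-1},\qquad\sum_IM_I^2\le Ch^{1-H}.$$

On this event, let $k$ be the number of intervals with $M_I>0$. Then $k\le N$ and $\ell^2\le k\sum_IM_I^2$. It follows that $\sum_IM_I^2\ge ch^{1-H}$, which gives the first bound in (10). It also follows that $k\ge ch^{H-1}$. By the Cauchy–Schwarz inequality,
$$\sum_{I:\ M_I>0}\frac1{|X(I)|}\ge\frac{k^2}{h^HN}\ge\frac ch.$$
Since $M_I>0$ implies $x,y\in X(I)$, this gives the second bound. $\square$

### From the composition back to $f$

Define $U(h)=h\sum_I\operatorname{osc}(g,I)$. By the definition of $T$ and Lemma 2(a),
$$U(h)\le T(g,h),\qquad h^{\beta-1}U(h)\le2\Delta(g,h).\tag{11}$$
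The next step uses the idea of Jeulin's lemma [J].

**Lemma 6.** *Fix $m$, and take $c_0,\theta$ from Lemma 5. There is $c_1>0$ such that, for every event $A$ with $P(A)\ge1-\theta$ and every $h$,*
$$E[G(g);A]\ge c_1\iint_{|x|,|y|\le m,\ |x-y|\le c_0}\frac{|f(x)-f(y)|}{|x-y|^{1+s}}\,dx\,dy,\tag{12}$$
$$E[U(h);A]\ge c_1\tau_m(c_0h^H).\tag{13}$$
*Moreover,*
$$P\big(U(h)\ge\tfrac12c_1\tau_m(c_0h^H)\big)\ge\theta.\tag{14}$$

*Proof.* For any $x,y,h$ as in Lemma 5, the intersection of $A$ with the event (10) has probability at least $\theta$.

For $t\ne u$ we have $\sum_hh^{\beta-2}\sum_I1_I(t)1_I(u)\le C|t-u|^{\beta-2}$. The occupation formula then gives
$$C\,G(g)\ge\iint|f(x)-f(y)|\sum_hh^{\beta-2}\sum_IL(x,I)L(y,I)\,dx\,dy.$$
For each pair $x\ne y$ in the domain of (12), keep only the smallest $h$ with $|x-y|\le2c_0h^H$. This $h$ satisfies $h^H\le|x-y|/c_0$. By (10), for a.e. such pair,
$$E\Big[h^{\beta-2}\sum_IL(x,I)L(y,I);A\Big]\ge c\theta h^{\beta-1-H}=c\theta (h^H)^{-1-s}\ge c'|x-y|^{-1-s}.$$
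This proves (12).

Let $\rho=c_0h^H$. Since $X(I)$ is an interval,
$$\operatorname{osc}(g,I)=\operatorname{osc}(f,X(I))\ge\frac1{|X(I)|}\int_{-m}^m\operatorname{osc}(f,[x-\rho,x+\rho])\,1_{\{x-\rho,\,x+\rho\in X(I)\}}\,dx.$$
Sum over $I$, take the expectation on $A$, and apply the second bound in (10) to the levels $x\pm\rho$. This proves (13).

If (14) failed, the complement of the event in (14) would be an admissible $A$, and it would contradict (13). $\square$

### End of the proof of Theorem C

Clearly (b) implies (c). Assume (c).

A compactly supported cutoff of $f$ lies in $L^1$, so its modulus $\omega(\rho)$ tends to $0$. By (7), bounded convergence and localisation, $\|g-g_{\pi_n}\|_{L^1[0,1]}\to0$ in probability. Lemma 3 now gives $G(g)<\infty$ a.s.

Apply (12) with $A=\{G(g)\le M\}$ and $M$ large. It shows that the integral in (12) is finite. The region $|x-y|>c_0$ contributes a finite amount, because $f$ is locally bounded. This proves (a). $\square$

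### End of the proof of Theorem D

*Part 1.* If $g$ is a.s. $\beta$-integrable, then $\sup_hh^{\beta-1}U(h)<\infty$ a.s., by Lemma 2(b) and (11). By (14), $\tau_m(c_0h^H)=O(h^{1-\beta})$. Since $\tau_m$ is monotone, $\tau_m(\rho)=O(\rho^s)$.

*Part 2.* For finitely valued $f$,
$$c\,1_{\{\operatorname{dist}(x,D_f)<\rho\}}\le\operatorname{osc}(f,[x-\rho,x+\rho])\le C\,1_{\{\operatorname{dist}(x,D_f)\le\rho\}}.$$
So the stated condition is equivalent to the integral condition in part 1, and it is therefore sufficient.

Conversely, suppose $g$ is a.s. $\beta$-integrable. By Lemma 2(c), (11) and the monotonicity of $T(g,\cdot)$,
$$\Sigma:=\sum_hh^{\beta-1}U(h)<\infty\quad\text{a.s.}$$
Use the same event $A=\{\Sigma\le M\}$, with $M$ large, in (13) for every $h$. Summing gives $\sum_hh^{\beta-1}\tau_m(c_0h^H)\le M/c_1$. By monotonicity of $\tau_m$, this is the integral condition in part 1.

*Part 3.* If $\Delta(g,\delta)=O_P(\delta^a)$, then (11) and (14) give $\tau_m(c_0h^H)=O(h^{a+1-\beta})$. Hence $\tau_m(\rho)=O(\rho^{s+a/H})$.

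*Part 4.* For $a=H+\beta-1$ we have $s+a/H=1$. If $f$ has locally finite variation, then (5), applied to $f_{m+1}$, gives $\tau_m(\rho)=O(\rho)$.

For the converse, fix $x_0<\dots<x_n$ in $(-m,m)$, and tile $\mathbb R$ by closed intervals of length $2\rho$. For small $\rho$, each tile meets at most two of the intervals $[x_{i-1},x_i]$, and the tiles that meet one are centred in $[-m,m]$. Averaging over translates of the tiling gives
$$\sum_i|f(x_i)-f(x_{i-1})|\le\tau_m(\rho)/\rho.$$
So the variation of $f$ on $(-m,m)$ is at most $\liminf_{\rho\to0}\tau_m(\rho)/\rho$. Together with part 3, this proves the equivalence.

Finally, if $\Delta(g,\delta)=o_P(\delta^{H+\beta-1})$, then (11) and (14) show that this lower limit is zero for every $m$. Hence $f$ is constant. $\square$

## 6. Proof of Theorem B

**Case $p\le1+1/r$.** Here $\gamma=rH/(1+r)$. We take $f=1_{(0,\infty)}$ and build a stationary process that oscillates quickly near the level $0$.

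Fix $b\in(H,1)$. Let $z$ be the $1$-periodic triangular wave with $z(0)=0$, $z(1/4)=1$ and $z(3/4)=-1$. Put $w=\operatorname{sgn}(z)|z|^b$, which is $b$-Hölder. For $k\ge1$ set
$$n_k=\lceil2^{k(1/\gamma-1)}\rceil,\qquad h_k=2^{-k}/n_k\in\big[\tfrac12\,2^{-k/\gamma},\,2^{-k/\gamma}\big].$$
On $\mathbb R/\mathbb Z$, let $\phi_k(t)=2^{-k}w(t/h_k)$ for $t\in[2^{-k},2^{1-k}]$, and let $\phi_k=0$ elsewhere. Then $\phi=\sum_k\phi_k$ is continuous. Define $X_t=\phi(t+V)$, where $V$ is uniform on $[0,1]$.

The variable $w(V)$ has density $(2b)^{-1}|x|^{1/b-1}$ on $[-1,1]$. So every $X_t$ has density
$$\frac1{2b}\sum_{k:\ 2^k|x|\le1}(2^k|x|)^{1/b-1}\le C.$$

The function $\phi_k(\cdot+h)-\phi_k$ is bounded by $C2^{-k}\min(1,(h/h_k)^b)$, and it vanishes outside a set of measure at most $2^{1-k}$. Since $2^{-k(1+1/r)}\le(2h_k)^H$ and $b>H$,
$$\|X_{t+h}-X_t\|_{L^r}\le C\sum_kh_k^H\min(1,(h/h_k)^b)\le Ch^H.$$
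Thus (M) holds.

On the event $\{V>1/2\}$, the interval $[0,1]$ contains non-overlapping cells, $n_k$ of length $h_k$ for each $k\ge2$. In each cell, $g=1$ on the open first half and $g=0$ on the second half. Moreover,
$$n_kh_k^\beta=2^{-k}h_k^{\beta-1}\ge(2^{-k/\gamma})^{\gamma+\beta-1}.\tag{15}$$

Each cell of length $h_k$ contributes at least $ch_k^\beta$ to $G(g)$. If $\beta\le1-\gamma$, then (15) shows that $G(g)=\infty$ on this event. The paths of $g$ have countably many discontinuities, so $g_{\pi_n}\to g$ in $L^1[0,1]$. Lemma 3 gives assertion 1.

For assertion 2, take the least $k\ge2$ with $2^{-k/\gamma}\le\delta$. Apply Lemma 2(a) to the cells of length $h_k$, and use (15).

**Case $p>1+1/r$.** Here $\gamma=H/p$. Let $X$ be a fractional Brownian motion of index $H$ plus an independent standard normal variable. It satisfies (M) and (G), and its densities are uniformly bounded.

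Let $f(x)=\sum_{k\ge0}2^{-k/p}\cos(2^kx)$ on $[-10,10]$, extended continuously by constants. This Weierstrass function is $1/p$-Hölder, so $f$ has finite $p$-variation.

For $0<v<1$, choose $k$ with $1\le2^kv<2$. The Fourier coefficient at frequency $2^k$ gives
$$\int_0^{2\pi}|f(x+v)-f(x)|\,dx\ge c\,2^{-k/p}|e^{i2^kv}-1|\ge c'v^{1/p}.$$
Hence $f\notin W^{s,1}_{\rm loc}$ for $s\ge1/p$, that is, for $\beta\le1-\gamma$. Theorem C gives assertion 1.

The same inequality shows that $\tau_{10}(\rho)\ge c'\rho^{1/p}$. Assertion 2 follows from (11), (14) and the monotonicity of $\Delta$ in $\delta$. $\square$
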